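\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\COP}{\mathrm{COP}}

\begin{document}

\title{The totally nonnegative cone of a Specht module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the partitions $\lambda$ for which the totally nonnegative elements of the Specht
module $S^\lambda$ form a finitely generated cone. This happens exactly when every component
of the Springer fiber of Jordan type $\lambda'$ is smooth, and the cone is then spanned by a basis.
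We also find the $\mathfrak{sl}_2$-web coefficients which total nonnegativity forces to be
nonnegative, and we prove that the cone of totally nonnegative $n\times n$ immanants is not
finitely generated for $n\ge4$ and has no semidefinite description for $n\ge12$.
\end{abstract}

\maketitle

\section{Main}
\label{Main}

This paper decides when a Specht module has a basis whose positive span consists of exactly
the totally nonnegative elements. Equivalently, we decide when the linear inequalities
satisfied by polytabloids on totally nonnegative matrices follow from finitely many of them.

Let $\lambda\vdash m$ have column lengths $c_1\ge\dots\ge c_d$, put $k=c_1$, and let $x$ be a
$k\times m$ matrix. For $I\subseteq[m]:=\{1,\dots,m\}$ with $|I|\le k$, the {\em flag minor}
$\Delta_I(x)$ is the minor with column set $I$ and row set $\{1,\dots,|I|\}$.
We record a {\em tableau} of shape $\lambda$ by its columns, that is, as an ordered set partition
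$T=(I_1,\dots,I_d)$ of $[m]$ with $|I_j|=c_j$. The products
\begin{equation}
\Delta_T:=\Delta_{I_1}\Delta_{I_2}\cdots\Delta_{I_d}
\end{equation}
are the {\em polytabloids}. Their real span $S^\lambda$ is the irreducible $\symm_m$-module of
shape $\lambda$.

A real matrix is {\em totally nonnegative} if all of its minors are nonnegative, and
{\em totally positive} if they are all positive. Our object of study is the closed convex cone
\begin{equation}
\PPP_\lambda:=\{f\in S^\lambda\,:\,f(x)\ge0\text{ for every totally nonnegative $x$}\}.
\end{equation}
It contains every $\Delta_T$, and it contains no line. A cone is {\em polyhedral} if it is finitely
generated, and {\em simplicial} if it is generated by a basis.

When $\lambda=(n,n)$, the columns of a tableau form a perfect matching on $[2n]$. Let $\WWW_n$ be
the set of noncrossing perfect matchings. Then $\{\Delta_M:M\in\WWW_n\}$ is the {\em web basis} of
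$S^{(n,n)}$. The following result was conjectured by Russell and Tymoczko \cite{RT}.

\begin{theorem} (Rhoades \cite{R})
\label{rhoades}
Every polytabloid $\Delta_T$ of shape $(n,n)$ is a nonnegative integer combination of the
$\Delta_M$ with $M\in\WWW_n$.
\end{theorem}

One might hope that Theorem~\ref{rhoades} holds for every element of $\PPP_{(n,n)}$.
Our first result shows that only $O(n^3)$ of the coefficients stay nonnegative.
Call an arc of $M$ {\em short} if it has the form $\{i,i+1\}$, with indices read modulo $2n$.

\begin{theorem}
\label{webs}
Let $M\in\WWW_n$. The coefficient of $\Delta_M$ in the web expansion of $f$ is nonnegative for all
$f\in\PPP_{(n,n)}$ if and only if $M$ has at most three short arcs.
\end{theorem}

Our main theorem treats all shapes. It says that whenever no basis generates $\PPP_\lambda$, no
finite set does. Containment of partitions means containment of Ferrers diagrams.

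\begin{theorem}
\label{classification}
For a partition $\lambda$, the following are equivalent.
\begin{enumerate}
\item The cone $\PPP_\lambda$ is simplicial.
\item The cone $\PPP_\lambda$ is polyhedral.
\item The partition $\lambda$ contains neither $(4,2)$ nor $(3,3,1)$.
\item Every irreducible component of the Springer fiber over a nilpotent matrix with Jordan blocks
of sizes $c_1,\dots,c_d$ is smooth.
\end{enumerate}
\end{theorem}

Condition (3) says that $\lambda$ is a hook, or $\lambda=(3,3)$, or $\lambda_1\le3$ and
$\lambda_2\le2$. Its equivalence with (4) is due to Fresse and Melnikov \cite{FM1}, who proved that
the Jordan types with only smooth components are the hooks, $(2,2,2)$, $(r,s)$ and $(r,s,1)$.
What we prove is the equivalence of (1), (2) and (3).

For larger shapes, even linear matrix inequalities cannot describe the cone. A
{\em spectrahedral shadow} is a linear image of an affine section of a cone of positive
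semidefinite matrices. An {\em immanant} of an $n\times n$ matrix $(a_{ij})$ is a real linear
combination of the monomials $a_{1,w(1)}\cdots a_{n,w(n)}$ for $w\in\symm_n$. It is totally
nonnegative if it takes nonnegative values on all totally nonnegative matrices.

\begin{theorem}
\label{shadow}
If $\lambda$ contains $(10,2)$ or $(3^{12})$, then $\PPP_\lambda$ is not a spectrahedral shadow.
The cone of totally nonnegative $n\times n$ immanants is not polyhedral for $n\ge4$, and is not a
spectrahedral shadow for $n\ge12$.
\end{theorem}

These results relate to earlier work as follows.
\begin{itemize}
\item Cones of totally nonnegative immanants were studied by Stembridge \cite{St1,St2} and by
Rhoades and Skandera \cite{RS2}, who showed that the Kazhdan--Lusztig immanants are totally
nonnegative. By Theorem~\ref{shadow}, for $n\ge4$ one cannot generate the whole cone by adding
finitely many immanants to these. Stembridge also considered the smaller cone dual to the products
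of interval symmetrizers. We do not decide whether that cone is polyhedral.
\item Rhoades and Skandera \cite{RS1} characterized the linear inequalities among products of
{\em two} complementary minors by means of Temperley--Lieb immanants. The two-column case of
Theorem~\ref{classification} is the flag version of their result. For products of three minors,
Pylyavskyy \cite{P} and Lam \cite{L} constructed totally nonnegative bases from Kuperberg's
$\mathfrak{sl}_3$-webs; see also \cite{FLL}. We use their mechanism in Section~\ref{second}.
For shapes with three columns, our theorem determines when such a basis accounts for all linear
inequalities.
\item The components of the Springer fiber of Jordan type $(2^n)$ are indexed by $\WWW_n$, and the
condition in Theorem~\ref{webs} is the smoothness criterion of \cite{FM2}. In both
theorems the link with smoothness comes from comparing two classifications, and we have no direct
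explanation of it. We also do not claim that the thresholds for spectrahedral shadows in
Theorem~\ref{shadow} are sharp.
\end{itemize}

We argue on the dual side. Matroid intersection shows that the dual cone of $\PPP_\lambda$ is
generated by evaluations at nonnegative flags, with no need to take a closure. This gives enough
control over its faces to reduce the negative statements to a few explicit inequalities.
For the positive statement we realize every basis web as an evaluation.

\section{Proof of Theorem~\ref{webs}}
\label{first}

We begin with a description of the dual cone which is valid for every $\lambda$.
Call a real $k\times m$ matrix {\em flag nonnegative} if all of its flag minors are nonnegative.
If it has rank $k$, its initial rows span a flag $F_1\subset\dots\subset F_k$ in $\RR^m$; otherwise
all of $S^\lambda$ vanishes on it. Let $X$ be the compact set of flags which arise in this way. We
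regard the $\Delta_I$ as functions on $X$ by normalizing them so that $\sum_{|I|=j}\Delta_I=1$ for
each $j$.

Since the dimensions $1,\dots,k$ are consecutive, a theorem of Bloch and Karp \cite[Thm.~1.1]{BK}
says that $X$ is the closure of the set of flags spanned by the initial rows of totally positive
$m\times m$ matrices. So membership in $\PPP_\lambda$ may be tested on totally positive
matrices, on flag nonnegative matrices, or on $X$. Write $\ev_y\in(S^\lambda)^*$ for evaluation at
a matrix or flag $y$. The dual cone $\QQQ_\lambda$ of $\PPP_\lambda$ is the closure of the convex
cone generated by the $\ev_y$ for $y\in X$.

For $y\in X$, define an $m\times d$ matrix $P(y)$ by
\begin{equation}
P_{ij}(y):=\sum_{|I|=c_j,\ i\in I}\Delta_I(y).
\end{equation}
Call $y$ {\em balanced} if every row of $P(y)$ sums to $1$. The sets $I$ of size $c_j$ with
$\Delta_I(y)>0$ are the bases of a matroid. Let $B_j\subseteq\RR^m$ be the convex hull of their
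indicator vectors. Column $j$ of $P(y)$ lies in the relative interior of $B_j$.
Let $K(y)$ be the polytope of $m\times d$ matrices whose rows sum to $1$ and whose $j^{th}$ column
lies in $B_j$ for every $j$.

Edmonds' matroid intersection theorem \cite{E} says that the intersection of the base polytopes of
two matroids is the convex hull of their common bases. Apply it to the direct sum of our $d$
matroids and to the partition matroid given by the rows of $[m]\times[d]$. Identifying each tableau
with its incidence matrix, we get
\begin{equation}
\label{edmonds}
K(y)=\mathrm{conv}\{T\,:\,\Delta_T(y)>0\}.
\end{equation}
The next lemma combines this with a scaling argument of Kempf--Ness type. Howard \cite{H} used
matroids in a related way to study torus quotients of flag varieties.

\begin{lemma}
\label{balanced}
Every element of $\QQQ_\lambda$ is a finite nonnegative combination of evaluations at balanced
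flags, and these evaluations are nonzero.
\end{lemma}

\begin{proof}
Let $g=\sum_T\Delta_T$. The torus $\RR_{>0}^m$ acts on $X$ by scaling columns, and
\begin{equation}
\label{scaling}
\Delta_T(t\cdot y)=\Delta_T(y)\cdot
\frac{t_1\cdots t_m}{\prod_{j=1}^d\sum_{|I|=c_j}\Delta_I(y)\prod_{i\in I}t_i}.
\end{equation}
The fraction does not depend on $T$. Given $x\in X$ with $\ev_x\ne0$, let $y$ maximize $g$ on the
closure of the orbit of $x$. Then $\ev_y$ is a positive multiple of $\ev_x$. By \eqref{scaling},
the derivative of $\log g(t\cdot y)$ with respect to $t_i$ at $t=(1,\dots,1)$ is
$1-\sum_jP_{ij}(y)$. It vanishes, so $y$ is balanced.

If $y$ is any balanced flag, then $P(y)\in K(y)$, so $g(y)>0$ by \eqref{edmonds}. The evaluations at
balanced flags therefore form a compact set on which the linear function $g$ is positive. The convex
cone generated by such a set is closed.
\end{proof}

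Now let $\lambda=(n,n)$, where we may assume $n\ge2$. Let $\ell_M$ be the functional which extracts
the coefficient of $\Delta_M$. We must decide when $\ell_M\in\QQQ_\lambda$.

Consider a flag nonnegative $2\times2n$ matrix with no zero column, and call its classes of parallel
columns {\em clusters}. For a matching $N$, we have $\Delta_N>0$ exactly when no arc of $N$ lies
within a cluster. Each cluster is a cyclic interval of $[2n]$: if $a<b<c<d$, the relation
$\Delta_{ac}\Delta_{bd}=\Delta_{ab}\Delta_{cd}+\Delta_{ad}\Delta_{bc}$ shows that a cluster which
contains one of the pairs $\{a,c\}$, $\{b,d\}$ meets the other. Conversely, any division of $[2n]$
into cyclic intervals occurs as the set of clusters. To see this, take columns
$(\cos\theta_i,\sin\theta_i)$ with $-\pi/2\le\theta_1\le\dots\le\theta_{2n}\le\pi/2$, using the
angles $\pm\pi/2$ for an interval which wraps around.

Suppose $M$ has at most three short arcs. Cut the cycle $[2n]$ between the two ends of each short
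arc, obtaining two or three intervals. No arc of $M$ lies within an interval, since that interval
would then contain a short arc. Moreover, $M$ is the only noncrossing matching with this property:
the sizes of the intervals determine how many arcs join each pair of them, and these numbers
determine a noncrossing matching. Evaluation at a matrix with these clusters is thus a positive
multiple of $\ell_M$.

Suppose instead that $M$ has at least four short arcs, so that $n\ge4$, and that
$\ell_M\in\QQQ_\lambda$. Evaluations are nonnegative on every $\Delta_N$, so Lemma~\ref{balanced}
gives a balanced $y$ at which $\Delta_M$ is the only nonvanishing element of the web basis. Then $y$
has no zero column and at least four clusters. Some $\Delta_I(y)>0$ has $I$ disjoint from any given
cluster $C$, so the balancing condition gives
\begin{equation*}
|C|=n\sum_{|I|=2,\ I\cap C\ne\varnothing}\Delta_I(y)<n.
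\end{equation*}
Choose $a<b<c<d$, one from each of four largest clusters. Every cluster has at most $n-2$ of the
remaining points, because a fifth cluster has size at most $2n/5$. So the remaining $2n-4$ points
can be matched with no arc inside a cluster. Let $G$ be the product of the corresponding minors.

Evaluation at any matrix with the same clusters as $y$ is a multiple of $\ell_M$. Hence the ratio of
the two nonzero quantities $G\Delta_{ab}\Delta_{cd}$ and $G\Delta_{ad}\Delta_{bc}$ is the same for all
such matrices. But this is a cross-ratio of four distinct points of $\mathbb{P}^1$, and it changes
when one cluster is moved slightly. This contradiction proves Theorem~\ref{webs}. \qed

\section{Proof of Theorem~\ref{classification}}
\label{second}

The implication $(1)\Rightarrow(2)$ is trivial. We prove $(2)\Rightarrow(3)$ first. The classes of
polyhedral cones and of conic spectrahedral shadows are both closed under linear images, linear
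preimages, and duality; see \cite{NP}.

\begin{lemma}
\label{reduction}
Let $\nu$ be obtained from $\lambda$ by deleting the last column (if $d\ge2$) or the last box of the
last row (if $k\ge2$). If $\PPP_\lambda$ is polyhedral, or is a spectrahedral shadow, then the same
holds for $\PPP_\nu$.
\end{lemma}

\begin{proof}
In the first case, let $J$ consist of the last $c_d$ elements of $[m]$. Since $\Delta_J>0$ on totally
positive matrices, $\PPP_\nu$ is the preimage of $\PPP_\lambda$ under $f\mapsto f\Delta_J$.

In the second case, let $h$ be the sum of the $\Delta_T$ for which $m$ lies in a column of length less
than $k$. It suffices to show that $\QQQ_\nu$ is linearly isomorphic to the face
$\{\ell\in\QQQ_\lambda:\ell(h)=0\}$.

Let $z$ be a flag nonnegative matrix for $\nu$. Add a zero row if $z$ has only $k-1$ rows, and append
the column $(0,\dots,0,1)$. The resulting matrix $z^+$ is flag nonnegative, and
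\begin{equation}
\label{lift}
\Delta_T(z^+)=\begin{cases}
\Delta_{T-m}(z)&\text{if $m$ lies in a column of $T$ of length $k$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Every polytabloid of shape $\nu$ has the form $\Delta_{T-m}$. So $\ev_z\mapsto\ev_{z^+}$ extends to
an injective linear map $\iota$ which carries $\QQQ_\nu$ into the face.

By Lemma~\ref{balanced}, the face is generated by the $\ev_y$ with $y=(F_1,\dots,F_k)$ balanced and
$h(y)=0$. Fix such a $y$, and let $H\subset\RR^m$ be the hyperplane on which the last coordinate
vanishes. Since $P(y)\in K(y)$, Equation~\eqref{edmonds} gives $P_{mj}(y)=0$ whenever $c_j<k$.
Thus $F_{c_j}\subseteq H$ for these $j$, whereas $F_k\not\subseteq H$ because $y$ is balanced.

Let $r$ be minimal with $F_r\not\subseteq H$, and replace $F_i$ by $F_{i+1}\cap H$ for $r\le i<k$. The
Pl\"ucker coordinates of $F_{i+1}\cap H$ are the $\Delta_{I\cup\{m\}}(y)$, so the new flag lies in $X$.
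No $F_{c_j}$ has changed, and hence neither has $\ev_y$. The new flag is represented by a flag
nonnegative matrix with last column $(0,\dots,0,1)$. Delete this column, and also the last row if
$\nu$ has $k-1$ rows, to obtain a matrix $z$. Then $\ev_y$ is a positive multiple of $\iota(\ev_z)$.
\end{proof}

Let $\COP_r$ be the cone of {\em copositive} matrices: symmetric $r\times r$ matrices $C$ with
$\sum_{i,j}C_{ij}u_iu_j\ge0$ for all $u\in\RR_{\ge0}^r$. The cone $\COP_2$ is not polyhedral, since
each form $(u_1-tu_2)^2$ with $t>0$ spans an extreme ray.

\begin{lemma}
\label{two-row}
The cone $\COP_r$ is a linear preimage of $\PPP_{(2r,2)}$.
\end{lemma}

\begin{proof}
After scaling columns, it suffices to test matrices with columns $(1,z_i)$, where
$z_1\le\dots\le z_{2r+2}$. For $1\le i\le r$, put $u_i=z_{2i+1}-z_{2i}$ and
$U_i=z_{2i+2}-z_{2i-1}$, so that $0\le u_i\le U_i$. The products $u_iu_j$ for $i\ne j$ and $u_iU_i$
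are polytabloids, so
\begin{equation}
\label{fC}
f_C:=\sum_{i\ne j}C_{ij}u_iu_j+\sum_iC_{ii}u_iU_i
\end{equation}
lies in $S^{(2r,2)}$. If $C$ is copositive, then $C_{ii}\ge0$ and
$f_C\ge\sum_{i,j}C_{ij}u_iu_j\ge0$. Conversely, if $z_{2i-1}=z_{2i}$ for all $i$, then $U_i=u_i$, and
$u$ is an arbitrary nonnegative vector. So $f_C\in\PPP_{(2r,2)}$ implies that $C$ is copositive.
\end{proof}

For three columns we use the following polytabloids of shape $(3,3,3)$:
\begin{equation}
f_0=\Delta_{135}\Delta_{468}\Delta_{279},\qquad
f_1=\Delta_{129}\Delta_{345}\Delta_{678},\qquad
f_2=\Delta_{357}\Delta_{249}\Delta_{168}.
\end{equation}

\begin{lemma}
\label{three-row}
We have $f_1^2\le f_0f_2$ on every $3\times9$ matrix with nonnegative maximal minors. For each
$t\ge0$ there is a flag nonnegative matrix $x(t)$ at which $(f_0,f_1,f_2)=(1,t,t^2)$. The cone
$\COP_2$ is a linear preimage of $\PPP_{(3,3,1)}$.
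\end{lemma}

\begin{proof}
For six indices $a,b,c,d,e,f$ in cyclic order, the Pl\"ucker relation
\begin{equation*}
\Delta_{ace}\Delta_{bdf}=\Delta_{abc}\Delta_{def}+\Delta_{bce}\Delta_{adf}+\Delta_{abe}\Delta_{cdf}
\end{equation*}
gives $\Delta_{ace}\Delta_{bdf}\ge\Delta_{abc}\Delta_{def}$. In particular,
\begin{equation*}
\Delta_{249}\Delta_{135}\ge\Delta_{129}\Delta_{345},\qquad
\Delta_{357}\Delta_{468}\ge\Delta_{345}\Delta_{678},\qquad
\Delta_{168}\Delta_{279}\ge\Delta_{678}\Delta_{129}.
\end{equation*}
The product of these three inequalities is the first claim. For the second, take
\begin{equation*}
x(t)=\begin{pmatrix}
0&1&1&1&1&1&0&0&0\\
-1&-t&-t&0&1&1&1&0&0\\
0&0&0&0&1&1&1&1&1
\end{pmatrix}.
\end{equation*}
Its flag minors of sizes $1$ and $2$ are visibly nonnegative, and so are the maximal minors which use
column $8$ or $9$. Columns $1,4,7$ form a basis $\alpha,\beta,\gamma$ of determinant $1$, and the
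first seven columns are
$\alpha,\ t\alpha+\beta,\ t\alpha+\beta,\ \beta,\ \beta+\gamma,\ \beta+\gamma,\ \gamma$.
So the other maximal minors are nonnegative too. We read off $f_0=1\cdot1\cdot1$,
$f_1=1\cdot t\cdot1$, and $f_2=t\cdot t\cdot1$.

Finally, append two copies of the column $(0,0,1)$ to a flag nonnegative $3\times7$ matrix. The result
has nonnegative maximal minors. This substitution turns the $f_i$ into polytabloids $f_i'$ of shape
$(3,3,1)$, for which both claims remain true. Hence $C_{11}f_0'+2C_{12}f_1'+C_{22}f_2'$ lies in
$\PPP_{(3,3,1)}$ if and only if $C\in\COP_2$.
\end{proof}

If $\lambda$ contains $(4,2)$, we can reach $(4,2)$ by deleting all columns after the fourth and then
repeatedly deleting the last box of the last row. If $\lambda$ contains $(3,3,1)$, we reach $(3,3,1)$
in the same way, keeping three columns. Lemmas~\ref{reduction}, \ref{two-row} and \ref{three-row}
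therefore prove $(2)\Rightarrow(3)$.

We turn to $(3)\Rightarrow(1)$. The shape $(3,3)$ is covered by Theorem~\ref{webs}, and one-row shapes
are trivial.

Let $\lambda$ be a hook with $k\ge2$ rows. Scale the columns of a totally positive $x$ so that its
first row is $(1,\dots,1)$, and put $y_{ij}=x_{i+1,j+1}-x_{i+1,j}$. Every polytabloid is a linear
combination of the maximal minors of the $(k-1)\times(m-1)$ matrix $y$. There are
$\binom{m-1}{k-1}=\dim S^\lambda$ of these minors, so they form a basis of $S^\lambda$. Each flag minor
of $y$ with consecutive columns is a flag minor of $x$, hence positive. By Fekete's lemma \cite{A},
all flag minors of $y$ are then positive, so our basis lies in $\PPP_\lambda$.
Given $J=\{j_1<\dots<j_{k-1}\}\subseteq[m-1]$, take the matrix with first row $(1,\dots,1)$ whose
$(i+1)^{st}$ row is the indicator vector of $\{j_i+1,\dots,m\}$. It is totally nonnegative, and the
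only nonzero maximal minor of its $y$ is $\Delta_J(y)=1$. So the dual basis lies in $\QQQ_\lambda$,
and $\PPP_\lambda$ is simplicial.

For the rest of this section, assume $\lambda_1\le3$ and $\lambda_2\le2$. We first enclose
$\QQQ_\lambda$ in a simplicial cone of webs. This step follows \cite{P,L}, in the language of skew
Howe duality \cite{CKM}.

Let $V=\RR^3$ have basis $e_1,e_2,e_3$, and write
$\Lambda^\alpha=\Lambda^{\alpha_1}V\otimes\Lambda^{\alpha_2}V\otimes\cdots$, so that
$\Lambda(\RR^m\otimes V)=\bigoplus_\alpha\Lambda^\alpha$. Put
$v_\lambda=\bigotimes_i(e_1\wedge\dots\wedge e_{\lambda_i})\in\Lambda^\lambda$. The rows of a
$k\times m$ matrix $x$ define a linear map $\RR^k\to\RR^m$, and hence a $\mathrm{GL}(V)$-equivariant
map $\Lambda(x):\Lambda(\RR^k\otimes V)\to\Lambda(\RR^m\otimes V)$. Let $\tau(x)$ be the component of
$\Lambda(x)v_\lambda$ in $V^{\otimes m}$. For a word $z$ in $1,2,3$, write
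$e_z=e_{z_1}\otimes\dots\otimes e_{z_m}$. The coefficient of $e_z$ in $\tau(x)$ is $\pm\Delta_T(x)$,
where column $j$ of $T$ is the set of positions of $j$ in $z$, and the sign does not depend on $x$.
So $\ev_x\mapsto\tau(x)$ identifies $(S^\lambda)^*$ with the space $H_\lambda$ of highest weight
vectors of weight $\lambda'$ in $V^{\otimes m}$.

Identify $\Lambda^3V=\RR$ and $\Lambda^2V=V^*$. An {\em $\mathfrak{sl}_3$-web} is a planar diagram
built from the standard pairings and copairings of $V$ with $V^*$ and from two trivalent vertices,
the product $V\otimes V\to\Lambda^2V$ and the coproduct $\Lambda^2V\to V\otimes V$. We read webs from
bottom to top. A web is {\em non-elliptic} if it has no closed loop and each internal face has at least
six vertices. We need two results of Kuperberg \cite{K}, stated here at $q=1$.
\begin{itemize}
\item Every web is a nonnegative combination of non-elliptic webs. Indeed, with our normalization of
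the vertices, a loop equals $3$, a bigon equals twice a strand, and a square equals the sum of its two
smoothings.
\item (The clasped basis theorem \cite[\S6]{K}.) As $W$ runs over the non-elliptic webs from
$\Lambda^\lambda$ to $V^{\otimes m}$, the nonzero vectors $W(v_\lambda)$ form a basis of $H_\lambda$.
\end{itemize}
Let $\KKK$ be the simplicial cone spanned by this basis.

A totally positive square matrix is a product of a positive diagonal matrix and of matrices which add a
positive multiple of a column to an adjacent column \cite{A}. Adding $t$ times column $i$ to column
$i\pm1$ acts on $\Lambda(\RR^m\otimes V)$ as $\sum_at^aR^{(a)}$, where $R^{(a)}$ splits $\Lambda^aV$ off
the $i^{th}$ factor by the coproduct and multiplies it into the neighboring factor. Each $R^{(a)}$ is
a web. So $\tau(x)\in\KKK$ whenever $x$ consists of the first $k$ rows of a totally positive square
matrix. Passing to the closure gives
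\begin{equation}
\label{enclose}
\QQQ_\lambda\subseteq\KKK.
\end{equation}
To prove equality in \eqref{enclose}, it suffices to find $\dim S^\lambda$ flag nonnegative matrices
$x$ such that the $\tau(x)$ are linearly independent and each has the form $\pm W(v_\lambda)$ with $W$
non-elliptic. The sign is then positive by \eqref{enclose}, and every generator of $\KKK$ is reached.

We build the webs by one operation. Let $U$ be a web with top boundary $V^{\otimes n}$. Add to it a
strand without vertices which ends at the top in a copy of $\Lambda^2V$. Move this copy to the right
past some consecutive legs of $U$, applying $R^{(1)}:\Lambda^2V\otimes V\to V\otimes\Lambda^2V$ once for
each leg, and then split it into $V\otimes V$. We call this {\em dragging} the strand across those legs.

\begin{lemma}
\label{drag}
If $U$ is non-elliptic and no two consecutive legs among those crossed meet at a vertex, then dragging
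produces a non-elliptic web.
\end{lemma}

\begin{proof}
The face between the new strand and the first leg crossed still touches the boundary, at the other end
of the strand. So each new internal face arises by closing one or more gaps between consecutive crossed
legs, and each closed gap gives it three new vertices. If it contains just one such gap, the rest of its
boundary is a path in $U$ between the two legs. The legs have the same orientation, so this path has an
odd number of vertices, and by hypothesis the number is at least three.
\end{proof}

A {\em lattice word} is a word in which each prefix has at least as many letters $j$ as $j+1$, for all
$j$. Lattice words with $c_j$ letters $j$ correspond to standard tableaux of shape $\lambda$. In a
lattice word $w$ on the letters $1,2$, join each $2$ by an arc to the nearest unmatched $1$ on its left.
Let $t_w$ be the tensor which has $e_1\otimes e_2-e_2\otimes e_1$ on each arc and $e_1$ at each unmatched
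position. The lexicographically first word occurring in $t_w$ is $w$. In particular, if $t_w$ is
antisymmetric in positions $j$ and $j+1$, then $w_jw_{j+1}=12$.

\begin{lemma}
\label{two-column}
Let $\mu$ have at most two columns, and let $w$ be a lattice word of shape $\mu$. There are a
non-elliptic web $U_w$ and a flag nonnegative matrix $x_w$ such that $U_w(v_\mu)=\pm t_w$ and
$\tau(x_w)=\pm t_w$. The supports of the rows of $x_w$ are the arcs and the unmatched positions of $w$.
\end{lemma}

\begin{proof}
If $w$ has no $2$, let $U_w$ be the identity. Otherwise write $w=1^i2u$ and $w'=1^{i-1}u$. Place a
vertical strand $\Lambda^2V$ to the left of $U_{w'}$ and drag it across the first $i-1$ legs. Two legs
which meet at a vertex make $t_{w'}$ antisymmetric in their positions, so Lemma~\ref{drag} applies. For
$a\le2$ the map $R^{(1)}$ sends $(e_1\wedge e_2)\otimes e_a$ to $-e_a\otimes(e_1\wedge e_2)$. Hence the
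resulting web $U_w$ sends $v_\mu$ to $\pm t_w$.

Let $\varepsilon_1,\varepsilon_2,\dots$ be the coordinate row vectors. Give $x_w$ a row
$\varepsilon_a+(-1)^{(b-a-1)/2}\varepsilon_b$ for each arc $\{a<b\}$, in order of increasing length,
followed by a row $\varepsilon_a$ for each unmatched position $a$. A nonzero flag minor uses one column
from the support of each of its rows. Changing the choice from $a$ to $b$ moves a column past
$(b-a-1)/2$ others, one for each arc nested under $\{a,b\}$. So all nonzero flag minors of a given size
are equal, and they become positive after we negate suitable rows. The rows have disjoint supports,
which gives $\tau(x_w)=\pm t_w$.
\end{proof}

The $t_w$ are linearly independent, so Lemma~\ref{two-column} settles the case $\lambda_1\le2$.

Finally, let $\lambda=(3,\mu)$ with $\mu_1\le2$, and let $z$ be a lattice word of shape $\lambda$. Let
$p$ be the position of its only $3$, and let $s<p$ be maximal with $z_sz_{s+1}=12$. Deleting positions
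$s,s+1,p$ from $z$ leaves a lattice word $w$ of shape $\mu$. We continue to index the letters of $w$ by
their positions in $z$. By the choice of $s$, no factor $12$ occurs strictly between $s+1$ and $p$.
Therefore every arc of $w$ has an end outside the interval $[s,p]$.

Let $x^\circ$ have first row $\varepsilon_{s+1}$, followed by the rows of $x_w$ placed in the columns
other than $s,s+1,p$, and negate the columns to the left of $s$. This matrix is flag nonnegative. Add
column $s+1$ to column $s$, and then add column $j$ to column $j+1$ for $j=s+1,\dots,p-1$ in turn.
These operations preserve flag nonnegativity. Call the result $x_z$.

A component of $\Lambda(x^\circ)v_\lambda$ in $\Lambda^\alpha$ can be nonzero only if $\alpha_{s+1}=3$,
$\alpha_s=\alpha_p=0$, $\alpha_a=1$ at unmatched positions of $w$, and $\alpha_a+\alpha_b=2$ on its
arcs. The column operations do not change $\alpha$ outside $[s,p]$. Since each arc has an end there,
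only the component with $\alpha_a=1$ at every position of $w$ contributes to $\tau(x_z)$. This component
is $\pm t_w$ with $e_1\wedge e_2\wedge e_3$ inserted at $s+1$. To end in $V^{\otimes m}$, each column
operation must then act by its term $R^{(1)}$. Thus $\tau(x_z)=\pm W_z(v_\lambda)$, where $W_z$ is
obtained from $U_w$ by adding a cup $V\otimes\Lambda^2V$ at positions $s,s+1$ and dragging its right end
across the legs $s+2,\dots,p-1$. No factor $12$ occurs among these legs, so $W_z$ is non-elliptic by
Lemma~\ref{drag}.

It remains to check linear independence. A term of $W_z(v_\lambda)$ is obtained as follows. Choose a term
of $t_w$. Put two of the letters $1,2,3$ in positions $s,s+1$ and carry the third to the right. At each
position between $s+1$ and $p$, the carried letter must differ from the letter found there; leave one
of the two and carry the other. Deposit the carried letter at $p$. If we choose the term $e_w$, put $12$
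in positions $s,s+1$, and always carry the $3$, we get $\pm e_z$. Any other sequence of choices produces
a larger letter at the leftmost position where it deviates from this one. So $z$ is the lexicographically
first word occurring in $\tau(x_z)$, and the $\tau(x_z)$ are linearly independent.

We conclude that $\QQQ_\lambda=\KKK$, so its dual $\PPP_\lambda$ is simplicial. \qed

\section{Proof of Theorem~\ref{shadow}}
\label{third}

Bodirsky, Kummer and Thom proved that $\COP_5$ is not a spectrahedral shadow \cite[Cor.~3.18]{BKT}. By
Lemma~\ref{reduction}, applied as before, the first assertion of Theorem~\ref{shadow} reduces to the
shapes $(10,2)$ and $(3^{12})$. Lemma~\ref{two-row} with $r=5$ handles $(10,2)$.

Let $\lambda=(3^{12})$, and divide $[36]$ into four consecutive blocks of size nine. Let $h$ be the sum
of the $\Delta_T$ in which some column fails to meet some block in exactly three elements. Let $y$ be
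balanced with $h(y)=0$. By \eqref{edmonds}, each column of each matrix in $K(y)$ sums to $3$ on each
block. The three columns of $P(y)$ equal a single vector $\pi$ in the relative interior of $B_1$. Suppose
$|I|=12$ and $\Delta_I(y)>0$, and let $\delta$ be the indicator vector of $I$ minus $\pi$. Then
$(\pi+\epsilon\delta,\pi-\epsilon\delta,\pi)\in K(y)$ for small $\epsilon>0$, so $I$ meets each block in
three elements. It follows that $F_{12}$ is the direct sum of four $3$-dimensional subspaces, one on each
block, each with nonnegative Pl\"ucker coordinates.

For $i_1,\dots,i_4\in\{0,1,2\}$, place the tableau of $f_{i_a}$ on the $a^{th}$ block and take the unions
of corresponding columns. Evaluating on the resulting $81$ polytabloids defines a linear map
\begin{equation*}
\{\ell\in\QQQ_\lambda\,:\,\ell(h)=0\}\longrightarrow(\RR^3)^{\otimes4}.
\end{equation*}
By Lemmas~\ref{balanced} and \ref{three-row}, its image is generated by tensor products of nonnegative
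vectors $(a_0,a_1,a_2)$ with $a_1^2\le a_0a_2$. Each such vector lies in the closed convex cone generated
by the vectors $(1,t,t^2)$ with $t\ge0$. On the other hand, the block diagonal matrix with blocks
$x(t_1),\dots,x(t_4)$ is flag nonnegative and $h$ vanishes on it. So the image contains every
$\bigotimes_a(1,t_a,t_a^2)$.

The dual of the image is therefore the cone of polynomials in $t_1,\dots,t_4$, of degree at most $2$ in
each variable, which are nonnegative on $\RR_{\ge0}^4$. Those of total degree at most $2$ form a copy of
$\COP_5$, by homogenization. Hence $\PPP_{(3^{12})}$ is not a spectrahedral shadow.

For immanants we imitate Lemma~\ref{two-row}. Let $n\ge2r+2$, let $(a_{pq})$ be a totally nonnegative
$n\times n$ matrix with positive entries, and put
\begin{equation*}
D=a_{11}\cdots a_{nn},\qquad
\rho_{pq}=\frac{a_{pq}a_{qp}}{a_{pp}a_{qq}},\qquad
u_i=1-\rho_{2i,2i+1},\qquad U_i=1-\rho_{2i-1,2i+2}\qquad(1\le i\le r).
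\end{equation*}
Such matrices are dense among all totally nonnegative matrices. For $p<q$, the number $\rho_{pq}$ is
the product over $p\le b,c<q$ of the ratios $a_{b,c+1}a_{b+1,c}/(a_{bc}a_{b+1,c+1})$, each of which is
at most $1$. Hence $0\le u_i\le U_i$. The totally nonnegative matrices $a_{pq}=\exp(z_pz_q)$, with
$z_1\le\dots\le z_n$ and $z_{2i-1}=z_{2i}$ for $1\le i\le r+1$, have
\begin{equation*}
U_i=u_i=1-\exp\big(-(z_{2i+1}-z_{2i})^2\big),
\end{equation*}
and they realize every $u\in[0,1)^r$.

The functions $D$, $Du_i$, $Du_iU_i$ and $Du_iu_j$ for $i\ne j$ are immanants. Define $f_C$ by
\eqref{fC} with the present $u_i$ and $U_i$. As before, the immanant $Df_C$ is totally nonnegative if and
only if $C\in\COP_r$. Taking $r=5$ proves the assertion for $n\ge12$.

For $n\ge4$, take $r=1$, and let $\mathcal{C}$ be the cone of quadratics $\alpha+\beta u+\gamma u^2$ for
which the immanant $D(\alpha+\beta u_1+\gamma u_1U_1)$ is totally nonnegative. Every member of
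$\mathcal{C}$ is nonnegative on $[0,1]$, and $\mathcal{C}$ contains $(u-s)^2$ for all $0<s<1$. A
quadratic which is nonnegative on $[0,1]$ and vanishes at $s$ is a multiple of $(u-s)^2$, so each of
these squares spans an extreme ray of $\mathcal{C}$. Thus $\mathcal{C}$ is not polyhedral, and neither is
the cone of totally nonnegative immanants. \qed

\end{document}
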